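\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GO}{G_{\mathcal{O}}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Symplectic singularities of Coulomb branches in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

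\begin{abstract}
We extend to positive characteristic Bellamy's theorem that Coulomb branches have symplectic singularities. The hypothesis on the characteristic is the best possible one in terms of the gauge group and the set of weights of the matter, and it is vacuous for quiver gauge theories. For $K$-theoretic Coulomb branches we prove the theorem over every algebraically closed field, and over the integers, with no hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex reductive group $G$ and a finite-dimensional $G$-module $N$. Braverman, Finkelberg and Nakajima \cite{BFN} attach to these data a space $\cR$ whose equivariant Borel--Moore homology and $K$-theory are rings under convolution. Taking coefficients in an algebraically closed field $k$ of characteristic $p\ge 0$ gives the Coulomb branches
\[
\M_C(G,N)_k=\Spec H_*^{\GO}(\cR;k),\qquad \M_C^K(G,N)_k=\Spec\bigl(K^{\GO}(\cR)\otimes k\bigr).
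\]
Their conjecture that $\M_C(G,N)_\C$ has symplectic singularities was proved for most quiver gauge theories by Weekes \cite{Weekes} and in general by Bellamy \cite{Bellamy}. Webster \cite{Web2} has extended Bellamy's theorem, still over $\C$, to Coulomb branches with symmetrizers. He also describes the local structure of both kinds of branch when $p$ does not divide the order of the Weyl group $W$; see also \cite{Teleman}, and \cite{Web1} for Frobenius splittings.

Bellamy compares $\M_C(G,N)_\C$ with $\M_C(T,N)_\C/W$, for $T$ a maximal torus, and uses the fact that symplectic singularities pass to finite quotients \cite[Proposition~2.4]{Beauville}. This fact is false in characteristic $p$. For instance, if $p=2$ then $dx\wedge dy$ is symmetric in $x$ and $y$, but it equals $de_1\wedge de_2/e_1$ in terms of the elementary symmetric functions. We show that the theorem nevertheless survives, including at primes dividing $|W|$.

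As resolutions are not known to exist, we say that a normal variety $X$ over $k$ has \emph{symplectic singularities} if its smooth locus has a symplectic form that is regular on every smooth variety with a birational morphism to $X$. Equivalently, the form is regular along every divisorial valuation with centre on $X$. When $X$ has a resolution, this is the definition of \cite{Beauville}. On a Coulomb branch we always mean the form given by its Poisson bracket.

Let $P$ be the character lattice of $T$. A \emph{weight} will mean a non-zero weight of $N$. Recall that $p$ is a \emph{torsion prime} if $H^*(BG;\Z)$ has $p$-torsion. We say that $p$ is
\begin{itemize}
\item \emph{admissible} if it is not a torsion prime and no weight lies in $pP$;
\item \emph{regular} if it is not a torsion prime and every linearly independent set of weights stays linearly independent in $P\otimes k$.
\end{itemize}
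Regular implies admissible, and $0$ and all but finitely many primes are regular.

\begin{thm}\label{thm:main}
If $p$ is regular then $\M_C(G,N)_k$ has symplectic singularities. If $p$ is not regular then $\M_C(G,N^{\oplus m})_k$ fails to have symplectic singularities for all large $m$, and for all $m\ge1$ when $G$ is a torus.
\end{thm}

The case $p=0$ is Bellamy's theorem. The second statement says that no weaker condition on $G$ and the set of weights will do. A product of general linear groups has no torsion primes, and the vectors $\pm e_i$, $e_i-e_j$ form a totally unimodular system. Hence:

\begin{cor}
The Coulomb branch of any quiver gauge theory, with loops and multiple edges allowed, has symplectic singularities in every characteristic.
\end{cor}

At the remaining primes, most of the conclusion holds whenever the branch is normal.

\begin{thm}\label{thm:canonical}
$\M_C(G,N)_k$ is a normal variety if and only if $p$ is admissible. In that case its smooth locus is symplectic, it has canonical singularities, and the symplectic form has at most a logarithmic pole along every divisorial valuation centred on it.
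\end{thm}

Poles do occur, already for $G=(\C^\times)^2$ with weights $(1,0)$ and $(1,p)$. We leave one case undecided: whether there is a pole when $p$ is admissible but not regular, $G$ is non-abelian, and $N$ is too small for inequality \eqref{eq:big} below. In $K$-theory there are no exceptions of any kind.

\begin{thm}\label{thm:K}
For all $G$, $N$ and $k$, the variety $\M_C^K(G,N)_k$ has symplectic singularities. Moreover, $K^{\GO}(\cR)$ is a normal domain, flat and finitely generated over $\Z$, and the symplectic form lies in the image of $\Omega^2_{O/\Z}$ for every discrete valuation ring $O$ between $K^{\GO}(\cR)$ and its fraction field.
\end{thm}

Like \cite{Bellamy}, the proofs compare $G$ with $T$. Two observations replace the result on finite quotients. In $K$-theory, the symplectic form comes from a class in Milnor's $K_2$ that descends along the quotient by $W$, and the tame symbol of this class can be controlled even under wild ramification. In homology, we write the form in terms of pairs of polynomials and find its poles by the Euclidean algorithm.

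\section{The proof}

\subsection{Two observations about poles}

Differentials are taken over $\Z$; for $p>0$ they agree with differentials over $k$. We use the isomorphism $K_2(K)\cong H^2_{\text{\'et}}(K,\Z(2))$, valid for every field $K$ \cite[Theorem~1.1]{Kahn}. Under it, symbols are cup products of classes in $K^\times=H^1_{\text{\'et}}(K,\Z(1))$. The resulting pairing between a torus and its dual is known; see \cite{BM}.

\begin{lem}\label{lem:K2}
Let $O$ be a discrete valuation ring with fraction field $K$. Let $\tilde K/K$ be a finite Galois extension, and $v\colon \tilde K^\times\to\Z$ a normalized valuation above that of $O$. Suppose that the Galois group acts on dual lattices $P,Y$, with dual bases $\psi_i,\lambda_i$, and that $x\colon P\to\tilde K^\times$ and $z\colon Y\to \tilde K^\times$ are equivariant homomorphisms. Put $\nu=v\circ z\in P$. If $v\circ x=0$ and the residue class of $x(\nu)$ is a root of unity, then
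\[
\omega=\sum_i\dlog x(\psi_i)\wedge\dlog z(\lambda_i)
\]
lies in the image of $\Omega^2_O$.
\end{lem}

\begin{proof}
We view $x$ and $z$ as classes in $H^1_{\text{\'et}}(K,Y\otimes\Z(1))$ and $H^1_{\text{\'et}}(K,P\otimes\Z(1))$. Their cup product is an element $\xi\in K_2(K)$ with image $\sum_i\{x(\psi_i),z(\lambda_i)\}$ in $K_2(\tilde K)$. Thus $\omega=\dlog\xi$.

Let $t$ be a uniformizer of $O$. Since $\{t,t\}=\{-1,t\}$, we can write $\xi=\xi_0+\{u,t\}$, where $u\in O^\times$ and $\xi_0$ is a sum of symbols of units. Computing the tame symbol at $v$ in two ways gives $\bar u^{\,v(t)}=\overline{x(\nu)}$. So $\bar u$ is a root of unity. Its order $m$ is prime to the residue characteristic, and hence is a unit in $O$. If $u^m=1+tb$ then
\[
\omega=\dlog\xi_0+\frac{db\wedge dt}{m(1+tb)}.\qedhere
\]
\end{proof}

For the second observation, let $R$ be a commutative ring and $q\in R[s]$ a monic polynomial. Write $\ell_q(h)$ for the coefficient of $s^{\deg q-1}$ in the remainder of $h$ modulo $q$. The pairing $\ell_q(gh)$ on $R[s]/(q)$ is perfect. For $f\in R[s]$ invertible modulo $q$, let $\mathrm N_q(f)\in R^\times$ be its norm from $R[s]/(q)$, and put
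\[
\omega(q,f)=\ell_q(f^{-1}\,df\wedge dq)\in\Omega^2_R ,
\]
where $d$ acts on coefficients. If $q=\prod(s-a)$ and the differences of the roots are units, then $\ell_q(h)=\sum h(a)/q'(a)$ and $(dq)(a)=-q'(a)\,da$. Hence
\begin{equation}\label{eq:roots}
\omega(q,f)=\sum_{q(a)=0} da\wedge\dlog f(a).
\end{equation}
Identities can be checked over the universal ring of coefficients, where \eqref{eq:roots} applies after passing to a splitting field. Therefore $\omega(q,f)$ depends only on $f$ modulo $q$, and takes products to sums in each variable. If $g$ is also monic, then
\begin{equation}\label{eq:recip}
\omega(q,g)=\omega(g,q),
\end{equation}
because in the universal case both sides equal $\sum da\wedge db/(b-a)$, summed over the roots $a$ of $q$ and $b$ of $g$. The induction below is modelled on the computation of $K_2$-traces by Rosset and Tate \cite{RT}.

Assume that $p>0$. Let $O$ be the strict henselization of the local ring of a smooth $k$-variety along a prime divisor. Denote its valuation, uniformizer, fraction field and residue field by $v$, $t$, $K$ and $\kappa$. Put $\Omega^1_{\log}=\Omega^1_O+O\,dt/t$ and $\Omega^i_{\log}=\bigwedge^i\Omega^1_{\log}$, so that $\Omega^i_O/t\Omega^i_{\log}=\Omega^i_\kappa$. The minimal polynomial over $\kappa$ of any $a\in\bar\kappa$ has the form $\pi=s^{p^i}-\bar\gamma$ with $\gamma\in O$.

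\begin{lem}\label{lem:euclid}
Let $q\in O[s]$ be monic, with reduction a power of $\pi$. Let $f\in K[s]$ be prime to $q$, and put $n=v(\mathrm N_q(f))$. Then $p^i$ divides $n$, so that $n\bar\gamma=na$, and
\[
\omega(q,f)\in d\gamma\wedge\Bigl(n\frac{dt}{t}+\Omega^1_O\Bigr)+t\Omega^2_{\log}.
\]
\end{lem}

\begin{proof}
We use induction on $\deg q$, the case $q=1$ being trivial. We may assume that $\deg f<\deg q$. By Hensel's lemma $f=t^eug$, where $u,g\in O[s]$, $\bar u$ is prime to $\pi$, and $g$ is monic with reduction a power of $\pi$. It is enough to treat $t$, $u$ and $g$ separately.

For $f=t$ we have $n=\deg q$ and $\omega(q,t)=d\sigma\wedge dt/t$, where $\sigma$ is the sum of the roots of $q$. The claim follows because $\sigma\equiv n\gamma$ modulo $t$.

For $f=u$ we have $n=0$ and $\omega(q,u)\in\Omega^2_O$. Its image in $\Omega^2_\kappa$ is an integer multiple of $\omega(\pi,\bar u)$. This lies in $d\bar\gamma\wedge\Omega^1_\kappa$, since $d\pi=-d\bar\gamma$.

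For $f=g$ we have $\deg g<\deg q$ and $\mathrm N_q(g)=\pm\mathrm N_g(q)$. So \eqref{eq:recip} and the induction hypothesis apply.
\end{proof}

\subsection{Abelianization}

Let $Y$ be the cocharacter lattice of $T$, $r$ its rank and $\Phi$ the set of roots. Sums and products over weights are taken with multiplicity. A \emph{subgroup} of $G$ will mean a connected reductive subgroup containing $T$. For $p=0$, Theorems~\ref{thm:main} and~\ref{thm:canonical} are contained in \cite{BFN,Bellamy}. We treat the following two cases in parallel.
\begin{itemize}
\item[(K)] $\Lambda=\Z$, $S=\Z[P]$ and $\eu(\chi)=1-e^{-\chi}$.
\item[(H)] $p>0$ is not a torsion prime, $\Lambda=\Z_{(p)}$, $S=\Sym(P_\Lambda)$ and $\eu(\chi)=\chi$.
\end{itemize}

In case (H) we use the following facts from \cite{Borel,Demazure,Steinberg}. For every subgroup $L$, the prime $p$ is not a torsion prime of $L$, and the coroots of $L$ span a direct summand of $Y_\Lambda$. The ring $H^*(BL;\Lambda)=S^{W_L}$ is a polynomial ring, free over $S^W$. Finally, the centralizer of any set of elements of $T[p]\cong Y/pY$ is connected. Consequently, if $\kappa$ is a field of characteristic $p$, then the stabilizer in $W$ of $\tau\in Y\otimes\kappa$ is the Weyl group of the subgroup whose roots are those vanishing on $\tau$.

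Let $\cA=\cA(G,N)$ be $K^{\GO}(\cR)$ in case (K) and $H_*^{\GO}(\cR;\Lambda)$ in case (H). Let $\cB=\cB(G,N)$ be the corresponding $T$-equivariant group. Write $z^\lambda$ for the basis of the group ring of $Y$. For dual bases $\psi_i,\lambda_i$ of $P,Y$, put
\[
\omega=\sum_i\dlog e^{\psi_i}\wedge\dlog z^{\lambda_i}\quad\text{in case (K)},\qquad
\omega=\sum_i d\psi_i\wedge\dlog z^{\lambda_i}\quad\text{in case (H)}.
\]
For $\lambda\in Y$, which is taken dominant in the last two formulas, put
\[
E_\lambda=\prod_\chi\eu(\chi)^{\max(0,-\pair\chi\lambda)},\qquad
D_\lambda=\prod_{\alpha>0}\eu(\alpha)^{\pair\alpha\lambda},\qquad
r_\lambda=\frac{E_\lambda}{D_\lambda}\,z^\lambda .
\]
We need the following standard properties; see \cite[\S\S5--6]{BFN}, and also \cite{CW,Teleman} for $K$-theory.
\begin{itemize}
\item[(A1)] Pull-back to the zero section, followed by localization on the affine Grassmannian, gives embeddings $\cA\subset\cB\subset S[\eu(\alpha)^{-1}:\alpha\in\Phi][Y]$. Here $\cA$ is an $S^W$-subalgebra of the $W$-invariants, closed under the Poisson bracket defined by $\omega$. We have $\cB(L,N)\subset\cB(G,N)$ for every subgroup $L$. In particular, $E_\lambda z^\lambda\in\cB$ for all $\lambda$. Replacing $N$ by a summand enlarges $\cA$ and $\cB$.
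\item[(A2)] The $\GO$-orbits filter $\cA$ by submodules $\cA_{\le\lambda}$, for $\lambda$ dominant. Elements of $\cA_{\le\lambda}$ involve only those $z^\mu$ whose dominant conjugate is at most $\lambda$. Taking the $z^\lambda$-term identifies $\cA_{\le\lambda}/\cA_{<\lambda}$ with $S^{W_\lambda}r_\lambda$.
\item[(A3)] If $b\in\cB$ then $\sum_{w\in W}w(b)\in\cA$, by push-forward along the flag variety. In case (H), $\cB=S\otimes_{S^W}\cA$ by the Leray--Hirsch theorem.
\item[(A4)] In case (H), $\cB$ has an $S$-basis $b_\mu$, for $\mu\in Y$, where $b_\mu$ is the class of the closure of the part of $\cR$ over the Iwahori orbit of $\mu$. Comparing the $z^\mu$-terms of these bases shows that $\cB(L,N)\subset\cB(G,N)$ becomes an equality once the roots outside $L$ are inverted.
\end{itemize}
Although \cite{BFN} uses complex coefficients, the arguments apply over $\Lambda$. Indeed, the part $\cR_\lambda$ of $\cR$ over a $\GO$-orbit is an affine bundle over a partial flag variety. It contributes $S^{W_\lambda}$, which is torsion-free over $S^W$, and even in case (H). By induction, the localization sequences are short exact and the map in (A1) is injective. It also follows that the Coulomb branch over $k$ is $X=\Spec\cA_k$, where $\cA_k=\cA\otimes k$.

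\begin{lem}\label{lem:qm}
In case (H), let $\theta$ be the coroot of the highest root of a simple factor of $G$. For every $h\in S^{W_\theta}$,
\[
m_\theta(h):=\sum_{w\in W/W_\theta}w\Bigl(h\,\frac{E_\theta}{D_\theta}\,(z^\theta-1)\Bigr)\in\cA .
\]
\end{lem}

\begin{proof}
The only dominant coweight below $\theta$ is $0$. By (A2), some $a\in\cA$ differs from $m_\theta(h)$ only in its $z^0$-term. On $\cA(G,0)\supset\cA$, setting every $z^\mu$ equal to $1$ is push-forward to a point. So $a|_{z=1}\in S^W$, and $m_\theta(h)=a-a|_{z=1}$.
\end{proof}

Some roots may vanish modulo $p$. Let $\Phi_0=\Phi\cap pP$ in case (H), and $\Phi_0=\emptyset$ in case (K). If $\Phi_0\neq\emptyset$ then $p=2$, and $\Phi_0$ consists of the long roots of the direct factors $\mathrm{Sp}_{2n}$, $n\geq1$, of $G$. The subgroup $G_0$ with roots $\Phi_0$ is a product of copies of $\mathrm{SL}_2$ and a torus. Let $Y'$ be the cocharacter lattice of this torus, and $W_0$ the Weyl group of $G_0$.

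For a positive root $\alpha=2\varpi\in\Phi_0$, put $c=\varpi^2$. Applying Lemma~\ref{lem:qm} to $(G_0,0)$, put $x=m_{\alpha^\vee}(1)$ and $y=m_{\alpha^\vee}(\varpi)$. With $\eta_\alpha=(z^{\alpha^\vee}-1)/\alpha$, one computes
\begin{equation}\label{eq:surface}
\eta_{\pm\alpha}=y\pm\varpi x,\qquad \eta_\alpha\eta_{-\alpha}=x,\qquad y^2=x+cx^2 .
\end{equation}
By (A2), $\Spec\cA(G_0,0)$ is the product of the cotangent bundle of a torus with one surface $y^2=x+cx^2$ for each such $\alpha$; compare \cite{BFM}. This surface is smooth over $\Lambda$. If $u=y/x$, then $x=1/(u^2-c)$ and $z^{\alpha^\vee}=(u+\varpi)/(u-\varpi)$. So the surface contributes to $\omega$ the form
\begin{equation}\label{eq:surfaceform}
d\varpi\wedge\dlog z^{\alpha^\vee}=du\wedge\dlog x=\frac{dy\wedge dx}{x^2}=\frac{dc\wedge dy}{1+2cx},
\end{equation}
which is everywhere regular and non-degenerate.

\begin{lem}\label{lem:generic}
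In case (K), and in case (H) with $p$ admissible, there is $\delta\in S^W$, non-zero in $S_k$, such that $\Spec\cA[\delta^{-1}]$ is the quotient of $\Spec\cA(G_0,0)[\delta^{-1}]$ by a free action of $W/W_0$. In particular, it is smooth and symplectic over $\Lambda$.
\end{lem}

\begin{proof}
In case (K), take the product of $\eu(\beta)$ over all roots, all weights, and all differences of distinct elements in one free $W$-orbit in $P$. Then $W$ acts freely where $\delta\ne0$. By (A1) and induction using (A2), $\cA[\delta^{-1}]=S[\delta^{-1}][Y]^W$.

In case (H), let $\delta_0$ be the product of the roots outside $\Phi_0$. By the description of stabilizers, $W/W_0$ acts freely on $\Spec S^{W_0}[\delta_0^{-1}]$. Taking $W_0$-invariants in (A3) and (A4) gives
\begin{equation}\label{eq:etale}
S^{W_0}\otimes_{S^W}\cA[\delta_0^{-1}]=\cA(G_0,N)[\delta_0^{-1}].
\end{equation}
So far admissibility has not been used. Let $\delta$ be $\delta_0$ times the product of the weights. By (A2), $\cA(G_0,N)[\delta^{-1}]=\cA(G_0,0)[\delta^{-1}]$.
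\end{proof}

\subsection{Normality}

We use the degeneration of \cite[\S6]{BFN}. Filter $\cA$ by giving $z^\mu$ degree $\sum_{\alpha>0}\pair\alpha\mu$. By (A2), the filtration is non-negative, it is compatible with the product and the bracket, and
\[
\gr\cA_k=\bigoplus_{\lambda\ \mathrm{dominant}}S_\lambda r_\lambda,\qquad S_\lambda=S^{W_\lambda}\otimes k .
\]
Each $S_\lambda$ is a normal subring of $S_k$, over which $S_k$ is finite.

The weight hyperplanes cut the dominant cone into finitely many closed chambers. We have $r_\lambda r_\mu=r_{\lambda+\mu}$ if $\lambda$ and $\mu$ lie in one chamber. In general, $r_\lambda r_\mu$ is $r_{\lambda+\mu}$ times a product of classes $\eu(\chi)$ of weights. For a chamber $C$, the corresponding part of $\gr\cA$ is a submodule of the finite $S^W[C\cap Y]$-module $S[C\cap Y]$. Hence $\gr\cA$ and $\cA$ are finitely generated over $\Lambda$.

\begin{prop}\label{prop:normal}
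In case (K), and in case (H) with $p$ admissible, $X$ is a normal variety of dimension $2r$, and $\omega$ is a symplectic form on its smooth locus.
\end{prop}

\begin{proof}
The classes $\eu(\chi)$ are non-zero in $S_k$, so $\gr\cA_k$ and $\cA_k$ are domains. Let $U\subset X$ be the open set of smooth points at which the bracket is non-degenerate. It contains $\{\delta\ne0\}$, which has dimension $2r$. We claim that it also contains every associated prime $\mathfrak p$ of $\cA_k/(\delta)$.

If $\lambda$ is interior to a chamber, then $(\gr\cA_k)[r_\lambda^{-1}]\cong S_k[Y]$. In this ring $\{S_k,S_k\}=0$. Up to sign, the logarithmic Hamiltonian vector field of the monomial of degree $\mu$ acts on $S_k$ as the invariant derivation defined by $\mu$. So this chart is smooth and its bracket is non-degenerate.

Write $\mathfrak p$ as the annihilator of $a\in\cA_k/(\delta)$. The symbol $\bar a\in\bigoplus_\mu(S_\mu/\delta S_\mu)r_\mu$ has a non-zero component, say in degree $\mu$. Take $\lambda$ interior to a chamber containing $\mu$. Since $S_\mu$ is normal, $S_\mu/\delta S_\mu$ injects into $S_k/\delta S_k$. So no power of $r_\lambda$ kills $\bar a$, and hence no power lies in $\gr\mathfrak p$.

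Now consider the flat Rees family degenerating $X$ to $\Spec\gr\cA_k$. The closure of $V(\mathfrak p)\times\Gm$ is irreducible, and its special fibre $V(\gr\mathfrak p)$ meets the chart above. Smoothness and non-degeneracy along the fibres are open conditions, so $\mathfrak p\in U$.

The domain $\cA_k$ is the intersection of $\cA_k[\delta^{-1}]$ with its localizations at these primes, and so it is normal. The claim also shows that $X\setminus U$ has codimension at least two. The Pfaffian of the bracket therefore has no zeros on the smooth locus.
\end{proof}

\begin{prop}\label{prop:notnormal}
If $p$ is not admissible then $H_*^{\GO}(\cR;k)$ is not a normal domain.
\end{prop}

\begin{proof}
Suppose first that $p$ is a torsion prime. Then $H^*(BG;k)$ has a non-zero class $h$ of odd degree, and $h$ vanishes in $H^*(BT;k)$. Pull-back to the zero section followed by push-forward to a point sends $h\cdot1$ to $h$, so $h\cdot 1\neq0$. For $\lambda$ regular, $\cR_\lambda$ fibres over the flag variety $G/B$. If $Z$ is the closure of a fibre, then $[\overline{\cR_\lambda}]$ is pushed forward from $H_*^G(G\times^BZ;k)=H_*^T(Z;k)$. It is therefore killed by $h$. It is non-zero, being part of the cell basis of $H_*^T(\cR;k)$. So the ring has zero divisors.

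Now suppose that we are in case (H), that some weight $\chi$ lies in $pP$, and that $\cA_k$ is normal. Let $\mathbb K$ be the fraction field of $S^{W_0}\otimes k$. By \eqref{eq:etale}, the ring $A=\cA(G_0,N)\otimes_{S^{W_0}}\mathbb K$ is normal. Since $r_\lambda^n=r_{n\lambda}$, the $Y$-graded ring $\gr A$ is reduced, and its degree zero part is $\mathbb K$. Hence every element of $A$ that is algebraic over $\mathbb K$ lies in $\mathbb K$. It follows that $A$ is a domain, and that $\mathbb K$ is algebraically closed in its fraction field.

If $\pair\chi\lambda\ne0$ for some $\lambda\in Y'$, then $r_\lambda r_{-\lambda}=0$ in $A$, a contradiction. Otherwise $\pair\chi\theta\ne0$ for the coroot $\theta$ of some positive $\alpha=2\varpi\in\Phi_0$. By \eqref{eq:surface}, in $\cA(G_0,N)$ we have
\[
m_\theta(\varpi)^2-c\,m_\theta(1)^2=E_\theta E_{-\theta}\,x=m_\theta(E_{-\theta}).
\]
The right side vanishes in $A$, since $E_{-\theta}$ is divisible by $\chi$ or $s_\alpha\chi$. But $m_\theta(1)\ne0$ and $c$ is not a square in $\mathbb K$. This is again a contradiction.
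\end{proof}

\subsection{$K$-theoretic Coulomb branches}

We now prove Theorem~\ref{thm:K}. The ring $\cA$ is flat and finitely generated over $\Z$, with geometrically normal fibres by Proposition~\ref{prop:normal}. So it is normal. Both remaining assertions follow from this claim: if $\cA\to O$ is a homomorphism to a discrete valuation ring that does not kill $\delta$, then the pull-back of $\omega$ lies in the image of $\Omega^2_O$.

Let $K$ be the fraction field of $O$. By Lemma~\ref{lem:generic}, $K'=K\otimes_{\cA}S[\delta^{-1}][Y]$ is a Galois $K$-algebra with group $W$, spanned by the image of $S$. By (A1) and (A3), the subring $\cB(T,N)=\bigoplus SE_\lambda z^\lambda$ maps into the dual, under the trace form, of the $O$-lattice spanned by $S$. Its elements are therefore integral over $O$.

Choose a factor $\tilde K$ of $K'$ and a normalized valuation $v$ on it above that of $O$. We apply Lemma~\ref{lem:K2} with $x(\psi)=e^\psi$ and $z(\lambda)=z^\lambda$. Every $e^\psi$ is a unit for $v$. Let $V\subset P_\Q$ be spanned by the weights $\chi$ for which $e^\chi$ has residue class $1$. If $\lambda\in Y$ is orthogonal to $V$, then $E_{\pm\lambda}$ are units and $E_{\pm\lambda}z^{\pm\lambda}$ are integral. Thus $\pair\nu\lambda=v(z^\lambda)=0$. This shows that $\nu\in V$, so the residue class of $e^\nu$ is a root of unity. Lemma~\ref{lem:K2} proves the claim. \qed

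\subsection{Homological Coulomb branches}

From now on we are in case (H), with $p$ admissible. By (A3), \eqref{eq:surface} and \eqref{eq:etale},
\begin{equation}\label{eq:Bk}
\cB_k[\delta^{-1}]=S_k[\delta^{-1}][Y'][\eta_\alpha:\alpha\in\Phi_0,\ \alpha>0],
\end{equation}
where the $\eta_\alpha$ are independent variables. Let $F\subset\tilde F$ be the fraction fields of $\cA_k\subset\cB_k$. For a subgroup $H\supset G_0$, put $F_H=S^{W_H}\otimes_{S^W}F$. Then $F_{G_0}/F$ is Galois with group $W/W_0$, the field $F_H$ is the fixed field of $W_H/W_0$, and $\tilde F/F_{G_0}$ is purely inseparable.

Fix a divisorial valuation ring $O_0\supset\cA_k$ of $F$. Let $K_0$ be the fraction field of its strict henselization, and $\kappa$ the residue field of the latter. Embed $\tilde F$ in an algebraic closure of $K_0$, with valuation $v$. As $\cB_k$ is integral over $\cA_k$, we have $v\ge0$ on $\cB_k$. In particular, reducing characters gives a point $\tau\in Y\otimes\bar\kappa$.

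\begin{lem}\label{lem:H}
There is a subgroup $H\supset G_0$, all of whose roots vanish on $\tau$, such that $K=K_0F_H$ has degree prime to $p$ over $K_0$. Its simple factors can be taken of type $A$ if $p$ is odd, and of type $A$ or $C$ if $p=2$.
\end{lem}

\begin{proof}
Let $L$ be the subgroup whose roots are those vanishing on $\tau$. The absolute Galois group of $K_0$ acts trivially on $\bar\kappa$. So it acts on $\tilde F$ through the stabilizer $W_L/W_0$ of $\tau$, and $F_L\subset K_0$.

There is a subgroup $H\subset L$ of the stated type with $[W_L:W_H]$ prime to $p$. If $p=2$ take $H=L$, since $2$ is a torsion prime for all other types. If $p$ is odd, keep the factors of type $A$, take $A_{n-1}$ in $B_n$, $C_n$ and $D_n$, and take the long roots in $G_2$. Take $A_{p-1}$ in $E_6$ for $p=5$, in $E_7$ for $p=5,7$, and in $E_8$ for $p=7$. In all other non-torsion cases, $p$ does not divide the order of the Weyl group of the factor, and we take no roots from it.

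Some factor of $K_0\otimes_{F_L}F_H$ has degree prime to $p$. Hence a $W_L$-conjugate of $H$ has the required property.
\end{proof}

Let $O$ be the valuation ring of $K$, with uniformizer $t$, and normalize $v$ by $v(t)=1$. The extension $K/K_0$ is obtained by adjoining a root, of order prime to $p$, of a uniformizer. So the logarithmic differentials of $O$ are obtained from those of $O_0$ by base change, and residues are multiplied by a unit. We may therefore test over $O$ whether a form on $F$ is logarithmic, or regular, along $O_0$.

Next we write $\omega$ in a form to which Lemma~\ref{lem:euclid} applies. Since $\tilde F/F$ may be inseparable, we do this in the localization $\fo$ of $\cB$ at the prime $(p)$, and then reduce modulo $p$.

Let $H_j$ be a simple factor of $H$, where $A_1$ is counted as type $C$ if $p=2$. Choose an element of $P_\Lambda$ that pairs to $1$ with the first simple coroot of $H_j$ and to $0$ with all other simple coroots of $H$. Its $W_H$-orbit $\Sigma_j$ restricts to the weights of the vector representation of $H_j$. The difference of two distinct elements of $\Sigma_j$ is a root. In type $C$, there is an involution $\chi\mapsto\chi^*$ of $\Sigma_j$ such that $\alpha_\chi=\chi-\chi^*$ is a long root and $\varsigma=\chi+\chi^*$ is independent of $\chi$. For $\chi\in\Sigma_j$, and with the convention $0^\vee=0$, define
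\[
\zeta_\chi=\Bigl(\sum_{\chi'\in\Sigma_j}z^{(\chi'-\chi)^\vee}\Bigr)^{-1}\quad\text{in type $A$},\qquad
\zeta_\chi=\frac{\alpha_\chi}{1-z^{-\alpha_\chi^\vee}}\quad\text{in type $C$}.
\]
Either the coroots of $H_j$ lie in $Y'$, or $H_j$ has type $C$ and its long roots lie in $\Phi_0$. In both cases $\zeta_\chi\in\fo^\times$, by \eqref{eq:surface} and \eqref{eq:Bk}. We have
\begin{equation}\label{eq:ratio}
\zeta_\chi/\zeta_{\chi'}=z^{(\chi-\chi')^\vee}
\end{equation}
for all $\chi,\chi'$ in type $A$, and for $\chi'=\chi^*$ in type $C$. The coroots occurring here span the coroot lattice of $H$.

It follows that the $W_H$-invariant element $\sum_i\psi_i\otimes z^{\lambda_i}-\sum_j\sum_{\chi\in\Sigma_j}\chi\otimes\zeta_\chi$ of $P_\Lambda\otimes\fo^\times$ is killed by every coroot of $H$. It therefore lies in $P_\Lambda^{W_H}\otimes(\fo^{W_H})^\times$. We add to our list some one-element sets $\Sigma_j=\{\chi\}$, with $\chi$ and $\zeta_\chi$ invariant under $W_H$, so that
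\begin{equation}\label{eq:z}
\sum_i\psi_i\otimes z^{\lambda_i}=\sum_j\sum_{\chi\in\Sigma_j}\chi\otimes\zeta_\chi .
\end{equation}

\begin{lem}\label{lem:spectral}
Let $q_j=\prod_{\chi\in\Sigma_j}(s-\chi)$. There are $f_j\in\fo^{W_H}[s]$ with $f_j(\chi)=\zeta_\chi$ for all $\chi\in\Sigma_j$. After reduction modulo $p$, we have $\omega=\sum_j\omega(q_j,f_j)$ in $\Omega^2_{F_H}$.
\end{lem}

\begin{proof}
In type $A$, and for one-element sets, we use Lagrange interpolation; the differences $\chi-\chi'$ are units of $\fo$. In type $C$, the elements $u_\chi=\zeta_\chi-\chi$ satisfy $u_\chi=u_{\chi^*}$. The difference of two distinct products $\chi\chi^*$ is a product of two short roots, and so is a unit. Let $U$ be the Lagrange polynomial with $U(\chi\chi^*)=u_\chi$, and put $f_j=s+U(s(\varsigma-s))$. The coefficients are $W_H$-invariant by uniqueness of interpolation.

By \eqref{eq:roots} and \eqref{eq:z}, the formula holds over the fraction field of $\fo^{W_H}$, which has characteristic zero. The ring $\fo^{W_H}$ is a localization of a smooth $\Lambda$-algebra, by Lemma~\ref{lem:generic}. So the formula holds in the free module $\Omega^2_{\fo^{W_H}}$, and can be reduced modulo $p$.
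\end{proof}

All $\chi\in\Sigma_j$ take the same value $a_j$ on $\tau$. So Lemma~\ref{lem:euclid} applies to $(q_j,f_j)$, with $n_j=\sum_{\chi\in\Sigma_j}v(\zeta_\chi)\in\Z$. It gives
\begin{equation}\label{eq:polar}
\omega\in\sum_jd\gamma_j\wedge\Bigl(n_j\frac{dt}t+\Omega^1_O\Bigr)+t\Omega^2_{\log},
\end{equation}
where $\bar\gamma_j$ is a power of $a_j$ and $n_j\bar\gamma_j=n_ja_j$.

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
By Propositions~\ref{prop:normal} and~\ref{prop:notnormal} and by \eqref{eq:polar}, it only remains to show that the singularities are canonical. The Pfaffian of $\omega$ trivializes the canonical sheaf of $X$, so we must show that it is regular along $O_0$.

If $\delta(\tau)\ne0$, then $O_0$ is centred in the smooth locus and there is nothing to prove. Otherwise the $\bar\gamma_j$ generate a field of transcendence degree less than $r$ over the perfect field $k$. So the $d\bar\gamma_j$ span a space of dimension less than $r$. By \eqref{eq:polar}, the image of $\omega$ in $\Omega^2_{\log}/t\Omega^2_{\log}$ is then a sum of fewer than $r$ decomposable forms. Its Pfaffian vanishes, so the Pfaffian of $\omega$ lies in $t\Omega^{2r}_{\log}=\Omega^{2r}_O$.
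\end{proof}

By \eqref{eq:polar}, the form $\omega$ itself is regular provided that $\sum_jn_ja_j=0$. Let $V\subset P_\Q$ be spanned by the weights that vanish on $\tau$, and put $\nu_j=\sum_{\chi\in\Sigma_j}v(\zeta_\chi)\chi\in P_\Q$.

\begin{lem}\label{lem:beta}
For each $j$ there is $\beta_j\in P_\Lambda$ with $\beta_j-\nu_j\in V$ and $\beta_j(\tau)=n_ja_j$.
\end{lem}

\begin{proof}
If $\Sigma_j$ has one element, or if the roots of $H_j$ lie in $V$, take $\beta_j=n_j\chi$ for any $\chi\in\Sigma_j$. Otherwise $V$ is orthogonal to the coroots of $H_j$, because it is stable under $W_H$. We show that in this case $\beta_j=\nu_j$ works. Write $q=q_j$, $f=f_j$ and $R=O[s]/(q)$, which is a local ring.

For every coroot $\lambda$ of $H_j$, we have $v(E_{\pm\lambda})=0$, and so $v(z^\lambda)=0$ by (A1). Then \eqref{eq:ratio} gives
\[
\nu_j=\frac{n_j}{\deg q}\sum_{\chi\in\Sigma_j}\chi\quad\text{in type $A$},\qquad \nu_j=\frac{n_j}2\,\varsigma\quad\text{in type $C$}.
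\]
It is enough to prove that these coefficients are integers.

Let $\theta$ be the coroot of the highest root of $H_j$, and put $\epsilon=\prod_{w\in W_H}w(E_\theta)$, so that $v(\epsilon)=0$. Apply Lemma~\ref{lem:qm} to $H$, with $h=h_0\epsilon/E_\theta$. Since $\cA(H,N)\subset\cB$, we find that
\begin{equation}\label{eq:integral}
\sum_{w}w\bigl(h_0(z^\theta-1)/D_\theta\bigr)
\end{equation}
lies in $\fo$ and has reduction of non-negative valuation. Here $h_0\in S$ is any element fixed by the stabilizer of $\theta$ in $W_H$, and both $D_\theta$ and the sum refer to $H$.

In type $A$ we have $\theta=(\chi-\chi')^\vee$ and $D_\theta=\pm q'(\chi)q'(\chi')$. For $h_0=\chi^a\chi'^{\,b}$, the sum \eqref{eq:integral} is, up to sign,
\[
\ell_q(s^af)\,\ell_q(s^bf^{-1})-\ell_q(s^a)\,\ell_q(s^b).
\]
So $\ell_q(s^af)\ell_q(s^bf^{-1})\in O$ for all $a,b\geq0$. Let $e,e'$ be maximal with $f\in t^eR$ and $f^{-1}\in t^{e'}R$. The pairing defined by $\ell_q$ is perfect, so $e+e'\ge0$. Hence $t^{-e}f$ is a unit of $R$, and $n_j=e\deg q$.

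In type $C$ we have $\theta=\alpha_\chi^\vee$, $D_\theta=\alpha_\chi q'(\chi)$ and $(z^\theta-1)/\alpha_\chi=1/\zeta_{\chi^*}$. Also $q'(\chi^*)=-q'(\chi)$. For $h_0=(\chi^*)^a$, the sum \eqref{eq:integral} is therefore $-\ell_q(s^af^{-1})$. Hence $f^{-1}\in R$. If it is a unit, then $n_j=0$. If not, then $(f-s)f^{-1}=1-sf^{-1}$ is a unit, and $n_j$ is the valuation of $\mathrm N_q(f-s)=\prod_\chi u_\chi$. This is a square in $F_H$, since $u_\chi=u_{\chi^*}$. So $n_j$ is even.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
By \eqref{eq:z}, the element $\nu=\sum_j\nu_j$ satisfies $\pair\nu\lambda=v(z^\lambda)$. If $\lambda\in Y$ is orthogonal to $V$, then $v(E_{\pm\lambda})=0$, and so $v(z^\lambda)=0$ by (A1). Hence $\nu\in V$, and $\beta=\sum_j\beta_j$ lies in $V\cap P_\Lambda$.

Choose a basis of $V$ consisting of weights that vanish on $\tau$. Since $p$ is regular, it is a $\Lambda$-basis of $V\cap P_\Lambda$. Thus $\sum_jn_ja_j=\beta(\tau)=0$, and $\omega$ is regular along $O_0$. Together with Proposition~\ref{prop:normal}, this shows that $X$ has symplectic singularities.
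\end{proof}

\subsection{Primes that are not regular}

It remains to prove the second part of Theorem~\ref{thm:main}. By Proposition~\ref{prop:notnormal}, we may assume that $p$ is admissible. Some set of weights spans a lattice whose index in its saturation is divisible by $p$. Hence there are $\tau\in Y/pY$ and $\nu\in P$ such that $\pair\nu\tau\ne0$, although $\nu$ lies in the rational span $V$ of the weights vanishing on $\tau$.

We regard $\tau$ as an element of order $p$ in $T$, with centralizer $L$. Let $\bar L$ be the quotient of $L$ by the identity component of the kernel of its action on $N^\tau$. Its cocharacter lattice is $\bar Y=Y/(Y\cap V^\perp)$. Consider the condition
\begin{equation}\label{eq:big}
\sum_{\chi\text{ weight of }N^\tau}|\pair\chi\mu|>\sum_{\alpha\text{ root of }\bar L}|\pair\alpha\mu|\qquad\text{for all }0\ne\mu\in\bar Y .
\end{equation}
The left side is a norm on $\bar Y\otimes\mathbb R$. So \eqref{eq:big} always holds if $G$ is a torus, and in general it holds once $N$ is replaced by a large multiple. The next result therefore completes the proof.

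\begin{prop}
If \eqref{eq:big} holds, then $\omega$ has a pole along some divisorial valuation centred on $X$.
\end{prop}

\begin{proof}
Let $\epsilon$ be the product of the roots outside $L$. By (A1) and (A4), $\cA\subset\cB(L,N^\tau)[\epsilon^{-1}]$. On $\cB(L,N^\tau)$, the substitution $z^\mu\mapsto z^{\bar\mu}$ given by $Y\to\bar Y$ is push-forward to the space $\bar\cR$ attached to $(\bar L,N^\tau)$. So it sends a finite set of generators of $\cA$ to $S[\epsilon^{-1}]$-linear combinations of finitely many cell classes $b_\mu\in H_*^T(\bar\cR;\Lambda)$, with $\mu\in\bar Y$.

We need two properties of these classes. First, let $\sigma$ be the sum of the weights of $N^\tau$. Give $P$ degree one and $z^\mu$ degree $\pair\sigma\mu/2$. Then $b_0=1$, and $b_\mu$ is homogeneous of degree $\frac12\sum_\chi|\pair\chi\mu|$ minus the dimension of the Iwahori orbit. By \eqref{eq:big}, this degree is positive for $\mu\ne0$.

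Second, $\tau$ acts trivially on $\bar\cR$, so $b_\mu$ can be computed by localization for the torus $T/\langle\tau\rangle$. Hence it is a polynomial in the characters that vanish on $\tau$, the inverses of the roots of $\bar L$ outside $\Phi_0$, the $z^{\mu'}$, and the $\eta_\alpha$ with $\alpha\in\Phi_0\cap V$. Here we use the fact that the Schubert classes for $\mathrm{SL}_2$ are, up to sign, monomials in $\eta_{\pm\alpha}$. Indeed, those of dimension one and two are $\eta_\alpha$ (or $\eta_{-\alpha}$) and $x$, and the other Schubert varieties are birational images of convolutions of these two.

Now let $a,t$ be variables and $\xi$ the generic point of $Y\otimes k$. Put $K=k(a,\xi,t)$, with the $t$-adic valuation, and let $M$ be a large even integer. Suppose first that $\Phi_0=\emptyset$. Define a $K$-point of the ring \eqref{eq:Bk} by
\begin{equation}\label{eq:arc}
\psi\mapsto\pair\psi{a\tau+t^M\xi}\quad(\psi\in P),\qquad z^\mu\mapsto t^{\pair{\nu+M\sigma/2}\mu}.
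\end{equation}
It factors through $Y\to\bar Y$, because $\nu,\sigma\in V$. By the two properties above, the value of $b_\mu$ is $t^{M\deg b_\mu}$ times an element independent of $M$. Moreover $S$ takes integral values, and $\epsilon$ becomes a unit. So all of $\cA_k$ takes integral values when $M$ is large. The pull-back of $\omega$ is
\begin{equation}\label{eq:pole}
d\pair{\nu+M\sigma/2}{a\tau+t^M\xi}\wedge\frac{dt}t ,
\end{equation}
whose polar part $\pair\nu\tau\,da\wedge dt/t$ is non-zero.

If $\Phi_0\ne\emptyset$, we use \eqref{eq:arc} on the torus factor of $G_0$, and treat each positive $\alpha=2\varpi\in\Phi_0$ as follows. If $\alpha\notin V$, we keep the value of $\varpi$ from \eqref{eq:arc} and put $\eta_\alpha=0$, so that $x=y=0$. If $\alpha\in V$, we put
\[
u=\pair\varpi{a\tau+t^M\xi},\qquad x=t^{\pair\nu{\alpha^\vee}-2M},\qquad \eta_\alpha=x^{1/2},\qquad\varpi=u+\eta_\alpha^{-1}.
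\]
The resulting point of \eqref{eq:Bk} has values in $K(t^{1/2})$, but $c,x,y$, and hence $\cA_k$, take values in $K$. Each of the generators used to express $b_\mu$ again scales by $t^M$ to the power of its degree. So $\cA_k$ takes integral values for large $M$. By \eqref{eq:surfaceform}, the pull-back of $\omega$ is still \eqref{eq:pole}.

Finally, we make the point dominant. It lies in an open subset of $\Spec\cA(G_0,0)_k[\delta^{-1}]$ that is also open in an affine space; on each surface, use the coordinates $c$ and $y/(1+cx)$. Add $t^{M'}$ times a new variable to each coordinate. For large $M'$, the generators of $\cA_k$ remain integral for the $t$-adic valuation, and the polar part of $\omega$ is unchanged. The field $F$ now embeds in the enlarged field, and the $t$-adic valuation restricts to a divisorial or trivial valuation of $F$ centred on $X$. If $\omega$ were regular for that valuation, then its pull-back would have no pole.
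\end{proof}

\end{document}
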